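\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\poly}{\mathsf{poly}}

\title{Explicit Point Sets of Almost Optimal Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct point sets that meet every axis-parallel box of volume $\eps$ in
dimension $d$ and are almost as small as possible, for all $d$ and $\eps$.
The constructions are deterministic and take time polynomial in $d/\eps$.
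We obtain:
\begin{enumerate}
\item Sets in the unit cube whose size is within a factor $\eps^{-o(1)}$ of the
minimum, uniformly in $d$. Up to this factor, this answers a question of Ullrich
and Vyb\'iral;
\item Sets of $(d\log d)\,\eps^{-1-o(1)}$ points on the torus, where $d/\eps$
points are known to be necessary;
\item Sets of $(d/\eps)^{1+o(1)}$ points, in both settings, in which any
coordinate of any point can be computed in time polylogarithmic in $d/\eps$.
\end{enumerate}
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Background}

The \emph{dispersion} of a finite set $P\subseteq[0,1]^d$ is the supremum of the
volumes of axis-parallel boxes that contain no point of $P$ \cite{RT96}. Let
$N(\eps,d)$ be the least size of a set with dispersion at most $\eps$, and let
$N_\T(\eps,d)$ be the same quantity on the torus, where sides may wrap around.
In the language of derandomization, such a set hits every event of probability
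above $\eps$ that confines $d$ independent uniform variables to intervals. Sets
of small dispersion also serve as sampling points for recovering rank-one
tensors in high dimension \cite{BDDG14}.

Random points show that $N(\eps,d)=O((d/\eps)\log(1/\eps))$ and
$N_\T(\eps,d)=O((d/\eps)\log(d/\eps))$ \cite{Rud18}; see \cite{LL22,AL24} for
refinements. On the torus this is nearly tight, since $N_\T(\eps,d)\ge d/\eps$
\cite{Ull18}. The cube is more delicate. For fixed $\eps$, only $O(\log d)$
points are needed \cite{Sos18}. For $1/(4\sqrt d)\le\eps\le1/4$, the answer is
$\eps^{-2}\log d$ up to powers of $\log(1/\eps)$ \cite{UV18,TVV24}. For fixed $d$
and $\eps\to0$, the product $\eps N(\eps,d)$ lies between $\Omega(d)$ and
$O(d^2\log d)$ \cite{BC22}. A recent preprint \cite{PD26} studies the order of
$N(\eps,d)$ across parameter ranges. It builds sets from disjunct matrices for
$1/\eps\le\sqrt d$, and uses random cosets for small $\eps$.

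Outside the range of large $\eps$, the deterministic constructions known to us
lose a great deal in either size or time. Digital nets have $2^{O(d)}/\eps$
points \cite{AHR17}, and sparse grids have $(2d)^{\log(1/\eps)}$ points
\cite{Kri18}. Bukh and Chao \cite{BC22} derandomize their set of
$O(\eps^{-1}d^2\log d)$ points in the cube, but need $d^{O(d)}$ time. Ullrich and
Vyb\'iral \cite{UV22} obtain $O(\eps^{-6}\log^6(1/\eps)\log(d/\eps))$ points in
time that is polynomial in $d$ and super-exponential in $1/\eps$. Linial, Luby,
Saks, and Zuckerman \cite{LLSZ97} construct hitting sets for combinatorial
rectangles. After each axis is cut into $O(d/\eps)$ cells, their theorem gives
$\poly(d/\eps)$ points in polynomial time, with an unspecified exponent.

Ullrich and Vyb\'iral \cite[Section~1]{UV22} formulate the ideal goal: an
algorithm that outputs $O(N(\eps,d))$ points of dispersion at most $\eps$ in time
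polynomial in $d$ and $1/\eps$. They describe it as seemingly out of reach. The
closest result of this kind that we know is the construction of almost optimal
cover-free families by Bshouty and Gabizon \cite{BG17}. It corresponds to boxes
in which every constrained side is $(0,p)$ or $(p,1)$, for a single threshold
$p$.

\subsection{Overview of the Results and Techniques}

Throughout, $d\ge2$, $0<\eps\le1/4$, and
\[
K:=\max\{4,\lceil\log(1/\eps)\rceil\},\qquad \Lambda:=2^{\sqrt K\log K}.
\]
Every fixed power of $\Lambda$ is $\eps^{-o(1)}$ as $\eps\to0$. All implied
constants are absolute.

\paragraph{Almost Optimal Sets in the Cube.}
Our main result reaches the goal of \cite{UV22} with $\Lambda^{O(1)}$ in place of
a constant factor. Whether a constant factor is possible remains open.

\begin{thm}[Theorem~\ref{thm:cube}, Simplified]
A subset of $[0,1]^d$ with dispersion at most $\eps$ and at most
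$N(\eps,d)\cdot\Lambda^{O(1)}$ points can be constructed in deterministic time
$\poly(d/\eps)$.
\end{thm}

For example, at $\eps=1/d$ the set has $d^{5/3+o(1)}$ points. We claim no
improvement over \cite{PD26} in the range $1/\eps\le\sqrt d$, and no novelty for
the order of $N(\eps,d)$. We include the lower bound we need so that the
comparison with $N(\eps,d)$ can be checked here.

\paragraph{Almost Optimal Sets on the Torus.}
The result for the cube is derived from a construction for periodic boxes, whose
size is linear in the number of constrained sides.

\begin{thm}[Theorem~\ref{thm:sparse} and Corollary~\ref{coro:torus}, Simplified]
For $1\le s\le d$, a set of $(s/\eps)\log d\cdot\Lambda^{O(1)}$ points that meets
every periodic box of volume at least $\eps$ with at most $s$ constrained sides
can be constructed in deterministic time $\poly(d/\eps)$. For $s=d$, this is
within a factor $\Lambda^{O(1)}\log d$ of $N_\T(\eps,d)$.
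\end{thm}

\paragraph{Strongly Explicit Sets.}
Replacing one greedily constructed hash family by an algebraic one removes all
preprocessing.

\begin{thm}[Corollary~\ref{coro:torus}, Simplified]
There is a strongly explicit set of $(d/\eps)^{1+o(1)}$ points with dispersion at
most $\eps$, both on the torus and in the cube.
\end{thm}

\paragraph{Sharing One Seed Among All Scales.}
As in \cite{LLSZ97}, we hash the coordinates into a few buckets so that the
significantly constrained ones are separated. Each bucket then receives one value
from a grid. The difficulty is that a bucket with one short side also contains
many nearly full sides, and any one of them may exclude the short interval. The
coordinates in a bucket must therefore be shifted relative to each other. The
shifts must be fine enough to resolve $s$ small forbidden arcs, must work for
grids of every mesh, and must all come from a single seed with about $s$ values.

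We achieve this by splitting the digits of the seed. In a bucket whose grid has
mesh $2^{-k}$, the first $k$ digits select a hash function that shifts each
coordinate by a multiple of the mesh. The remaining digits give one small offset
for the whole bucket. Lemma~\ref{lem:pair} shows that any two coordinates in the
bucket then behave almost independently, one at scale $2^{-k}$ and the other at
scale $1/s$. This step is the source of the linear dependence on $s$.

What remains is a combinatorial rectangle of small dimension over a small
alphabet. We hit it using standard tools: splitting into intervals \cite{NSS95},
Nisan's generator \cite{Nis92}, and two-point sampling \cite{CG89}. In the cube,
we also move points away from the boundary, following Sosnovec \cite{Sos18}.
This leaves few constrained sides, once the sides closest to the boundary have
been handled by enumeration.

\subsection{Organization}
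Section~\ref{sec:tools} develops the hash families and the hitting sets for
combinatorial rectangles. Section~\ref{sec:torus} combines them into the
construction for the torus. Section~\ref{sec:cube} treats the cube and proves the
matching lower bound.

\subsection{Preliminaries and Notation}

We write $\log$ for $\log_2$, $[d]$ for $\{1,\dots,d\}$, and $\oplus$ for bitwise
addition. A construction is \emph{strongly explicit} if any coordinate of any
point can be computed from the two indices in time $\poly(\log(d/\eps))$. The
field $\F_{2^k}$ is identified with $\zo^k$; it can be constructed in
deterministic time $\poly(k)$ \cite{Sho90}.

\paragraph{Boxes and Grids.}
A box in the cube is a product of open intervals. We identify
$\T=\mathbb R/\mathbb Z$ with $[0,1)$. A \emph{periodic box} is a product of $d$
sides, each an open arc or all of $\T$. A side other than $\T$ is
\emph{constrained}; its complement is a closed arc, possibly of length $0$. Every
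box in the cube is a periodic box.

A \emph{$k$-grid} is a translate of $2^{-k}\mathbb Z/\mathbb Z$. It has at least
$\lambda2^k-1$ points in an open arc of length $\lambda$, and at most
$\lambda2^k+1$ points in a closed one. A \emph{$k$-cell} is the set of numbers in
$[0,1)$ whose first $k$ binary digits are prescribed, using terminating
expansions. An arc of length $\lambda$ meets at most $\lambda2^k+2$ of the
$k$-cells.

\paragraph{Combinatorial Rectangles.}
A \emph{rectangle} in $(\zo^k)^m$ is a product $U_1\times\dots\times U_m$ of
arbitrary subsets of $\zo^k$. Its \emph{density} is its size divided by $2^{km}$.
Membership is decided by a read-once branching program of width two, so Nisan's
generator gives the following.

\begin{thm}[\cite{Nis92}]\label{thm:nisan}
For $m\ge2$, $k\ge1$, and $\delta\in(0,1)$, there is a map
$G\colon\zo^r\to(\zo^k)^m$ with $r=O((k+\log(m/\delta))\log m)$ such that, for
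every rectangle, the fraction of seeds mapped into it is within $\delta$ of its
density. Each of the $m$ output blocks is computable in time $\poly(r)$.
\end{thm}

\section{Separating Families and Combinatorial Rectangles}\label{sec:tools}

\subsection{Separating Families}

\begin{defn}
An \emph{$(n,\gamma)$-separating family} on $[d]$ with $m$ buckets consists of a
finite seed set $\Omega$, maps $h_\sigma\colon[d]\to[m]$ for $\sigma\in\Omega$,
and maps $g^k_{\sigma,\tau}\colon[d]\to\zo^k$ for $\sigma\in\Omega$, $k\in[n]$,
and $\tau\in\zo^k$. For all $i\ne j$, $k\in[n]$, and $v\in\zo^k$, we require
\begin{align}
\Pr_\sigma[h_\sigma(i)=h_\sigma(j)]&\le\gamma,\label{eq:sep1}\\
\Pr_{\sigma,\tau}\bigl[h_\sigma(i)=h_\sigma(j)\text{ and }
g^k_{\sigma,\tau}(i)\oplus g^k_{\sigma,\tau}(j)=v\bigr]&\le\gamma2^{-k}.
\label{eq:sep2}
\end{align}
\end{defn}

It matters that $\tau$ has exactly as many bits as the output of $g^k$. The first
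family below is built by conditional expectations, in the manner of Porat and
Rothschild \cite{PR11}. The second is polynomial hashing.

\begin{lem}\label{lem:family}
Let $1/\gamma$ be an integer. There are $(n,\gamma)$-separating families on $[d]$
with $m\ge1/\gamma$ and either of the following guarantees.
\begin{enumerate}
\item[(a)] $m=4/\gamma$, $|\Omega|=O(m(\log d+n))$, and the family is computable
in time $\poly(d,2^n,m)$.
\item[(b)] $m=|\Omega|=O(\gamma^{-1}\log^2d)$, and each value is computable in
time $\poly(\log d,n,\log m)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider a table of independent uniform entries and variables
$Z_1,\dots,Z_R$. Suppose each variable has mean at most $\mu\ge2\log R+1$ and is
a sum of indicators that depend on disjoint pairs of entries. Then
\[
\sum_a\E\,2^{Z_a}\le Re^\mu<4^\mu,
\]
since $4/e>\sqrt2$. Given any partial assignment, the conditional expectation of
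$2^{Z_a}$ is a product that we can compute exactly. Fixing the entries one at a
time without increasing the sum yields a table with every $Z_a<2\mu$.

Put $\mu=\lceil4\log d\rceil+2n+1$ and $|\Omega|=m\mu$. First apply this to the
table of $h$, counting for each pair $i\ne j$ the seeds on which it collides.
Every pair then collides on fewer than $2\mu$ seeds, which gives \eqref{eq:sep1}.
Next fix $k$ and apply it to the table of $g^k$, counting for each $(i,j,v)$ the
pairs $(\sigma,\tau)$ in the event of \eqref{eq:sep2}. There are at most $d^22^n$
counts, each of mean less than $2\mu$. All counts end below $4\mu$, so the
probability in \eqref{eq:sep2} is less than $4\mu/(m\mu2^k)=\gamma2^{-k}$.

(b) Let $D=\lceil\log d\rceil$ and $F_j(z)=\sum_{a=1}^Dj_az^a\in\F_2[z]$, where
$j_1,\dots,j_D$ are the binary digits of $j-1$. For $i\ne j$, the polynomial
$F_i-F_j$ is nonconstant, so it takes each value at most $D$ times on any field
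of characteristic two. Let $m\ge2$ be the least power of two with
$m\ge D^2/\gamma$. Take $\Omega=\F_m$, $h_\sigma(j)=F_j(\sigma)$, and
$g^k_{\sigma,\tau}(j)=F_j(\tau)\in\F_{2^k}$. The two probabilities are at most
$D/m$ and $(D/m)(D/2^k)$.
\end{proof}

\subsection{From Separating Families to Points on the Circle}

Fix a separating family, $\sigma\in\Omega$, and $t\in\zo^n$. For a \emph{depth}
$k\ge1$, let $k'=\min\{k,n\}$ and let $\tau$ be the first $k'$ bits of $t$. For
$j\in[d]$ and $u\in\zo^k$, define $\xi^k_j(u)\in\T$ to be the number whose binary
digits are
\begin{equation}\label{eq:xi}
u\oplus\bigl(g^{k'}_{\sigma,\tau}(j)\,0^{k-k'}\bigr),
\quad\text{followed by}\quad t_{k'+1},\dots,t_n,
\quad\text{followed by zeros}.
\end{equation}
We suppress the dependence on $\sigma$ and $t$. Two properties are immediate.
\begin{enumerate}
\item[(P1)] As $u$ varies, $\xi^k_j(u)$ runs once through a $k$-grid. This grid
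depends only on $k$ and $t$.
\item[(P2)] For uniform $u$ and $t$, the point $\xi^k_j(u)$ is uniform on a
$\max\{k,n\}$-grid.
\end{enumerate}

\begin{lem}\label{lem:pair}
Let $i\ne j$, let $k\ge1$, and let $I$ and $J$ be arcs. For independent uniform
$\sigma$, $t$, and $u\in\zo^k$,
\[
\Pr\bigl[h_\sigma(i)=h_\sigma(j),\ \xi^k_i(u)\in I,\ \xi^k_j(u)\in J\bigr]
\le\gamma\,(|I|+2^{1-k})(|J|+2^{1-n}).
\]
\end{lem}

\begin{proof}
Fix $p\in\zo^k$ and $p'\in\zo^n$. Suppose that $h_\sigma(i)=h_\sigma(j)$, that
$\xi^k_i(u)$ begins with $p$, and that $\xi^k_j(u)$ begins with $p'$. This has
three consequences.

First, $g^{k'}_{\sigma,\tau}(i)\oplus g^{k'}_{\sigma,\tau}(j)$ is the bitwise sum
of the first $k'$ digits of $p$ and $p'$. Together with the collision, this has
probability at most $\gamma2^{-k'}$ by \eqref{eq:sep2}. Second, the last $n-k'$
bits of $t$ agree with those of $p'$. These bits are independent of
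$(\sigma,\tau)$, so this contributes a factor $2^{k'-n}$. Third, $u$ is
determined by $p$, $\sigma$, and $t$, which contributes $2^{-k}$.

The probability is therefore at most $\gamma2^{-k-n}$. Now sum over the $k$-cells
that meet $I$ and the $n$-cells that meet $J$.
\end{proof}

\subsection{Hitting Combinatorial Rectangles}

\begin{lem}\label{lem:rect}
Let $\kappa,k\ge1$, $m\ge\kappa+k$, and $0\le E\le\kappa^2+3$ be integers. There
is a set $Y_E\subseteq(\zo^k)^m$ that meets every rectangle of density at least
$2^{-E}$, and is indexed by strings of length $E+O((\kappa+k+\log m)\log m)$.
Each block of each element is computable from its index in time
$\poly(\kappa,k,\log m)$.
\end{lem}

\begin{proof}
Put $B=\kappa+4$. Let $G$ be the map of Theorem~\ref{thm:nisan} with
$\delta=2^{-\kappa-k-1}$. Pad its seed so that $2^r\ge4B\,2^{\kappa+k}$. Then
$r=O((\kappa+k+\log m)\log m)$. An element of $Y_E$ is specified by:
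\begin{enumerate}
\item a partition of $[m]$ into $B$ consecutive segments, possibly empty;
\item integers $e_1,\dots,e_B\in\{0,\dots,\kappa+k\}$ with $\sum_ae_a\le E+B$;
\item two elements $\alpha,\beta\in\F_{2^r}$;
\item for each $a\in[B]$, one of the first $4B\,2^{e_a}$ elements
$v_a\in\F_{2^r}$.
\end{enumerate}
On segment $a$, the element agrees with $G(\alpha+v_a\beta)$. The description has
$E+2r+O(B\log m)$ bits, as claimed.

Fix a rectangle of density at least $2^{-E}$. Each of its sides is nonempty and
so has density at least $2^{-k}$. Scan the sides in order, closing the current
segment as soon as the product of its densities is at most $2^{-\kappa}$. This
produces at most $E/\kappa+1\le B$ segments, each of density at least
$2^{-\kappa-k}$. Let $e_a$ be the least integer such that segment $a$ has density
at least $2^{-e_a}$. These integers satisfy the conditions in item~2.

At least a $2^{-e_a-1}$ fraction of the seeds of $G$ satisfy the constraints of
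segment $a$. For uniform $\alpha$ and $\beta$, the seeds $\alpha+v\beta$ are
uniform and pairwise independent. The number of successful choices of $v_a$ thus
has mean at least $2B$ and variance at most its mean. By Chebyshev's inequality,
it is zero with probability at most $1/(2B)$. Some $(\alpha,\beta)$ therefore
serves all segments at once.
\end{proof}

\section{Almost Optimal Sets on the Torus}\label{sec:torus}

In this section $K\ge4$ is any integer and $1\le s\le d$. We construct a set that
meets every periodic box of volume at least $2^{-K}$ with at most $s$ constrained
sides.

\subsection{The Construction}

Let $M$ be the least power of two with $M\ge128K^2$, and set
\[
\kappa=\lceil\sqrt K\rceil,\qquad k_0=\kappa+2\log M,\qquad
\gamma=M^{-5},\qquad n=\lceil\log s\rceil+1.
\]
Take an $(n,\gamma)$-separating family with $m\ge1/\gamma$ buckets. Let $Y_E$ be
the sets of Lemma~\ref{lem:rect} for the parameters $\kappa$, $k_0$, and $m$.

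A \emph{plan} consists of a set $Z\subseteq[m]$ of at most $\kappa$ buckets and
depths $k(b)\in\{3,\dots,K+2\}$ for $b\in Z$, such that
\begin{equation}\label{eq:E}
E:=K+3-\sum_{b\in Z}(k(b)-3)\ \ge\ 0.
\end{equation}
Buckets outside $Z$ have depth $k(b)=k_0$. The set $P$ has one point for each
choice of the following data: seeds $\sigma\in\Omega$ and $t\in\zo^n$, a plan,
strings $u_b\in\zo^{k(b)}$ for $b\in Z$, and an element $y\in Y_E$. Given these,
put $u_b=y_b$ for $b\notin Z$, and define the point by
\[
x_j=\xi_j^{k(b)}(u_b),\qquad\text{where } b=h_\sigma(j).
\]

\begin{lem}\label{lem:analysis}
The set $P$ meets every periodic box $I_1\times\dots\times I_d$ of volume at
least $2^{-K}$ with at most $s$ constrained sides.
\end{lem}

\begin{proof}
Write $\lambda_j=|I_j|$, $a_j=1-\lambda_j$, and $J_j=\T\setminus I_j$. Since
$a_j\le\ln(1/\lambda_j)$, we have $\sum_ja_j\le K\ln2$. Call $j$ \emph{narrow} if
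$a_j\ge1/M$, and \emph{wide} if $I_j$ is constrained and $a_j<1/M$. Unconstrained
sides can be ignored. There are at most $KM$ narrow coordinates. The sum
$A=\sum_{j\text{ wide}}a_j$ satisfies $A+1\le K$.

Call a narrow coordinate $i$ \emph{short} if $\lambda_i<2^{-\kappa}$, and
\emph{medium} otherwise. At most $K/\kappa\le\kappa$ coordinates are short. Put
$k_i=\lceil\log(1/\lambda_i)\rceil+2$ for short $i$, and $k_i=k_0$ for medium
$i$. Then
\begin{equation}\label{eq:depth}
4\le2^{k_i}\lambda_i\le8\quad(i\text{ short}),\qquad
2^{k_i}\lambda_i\ge M^2\quad(i\text{ medium}).
\end{equation}

\emph{Step 1: Measuring the damage done by wide coordinates.}
For wide $j$, let $\rho_j=\Pr_u[\xi_j^{k_0}(u)\in J_j]$, and let
$W=\sum_{j\text{ wide}}\rho_j$. By (P1), $\rho_j$ depends only on $t$, and
$\rho_j\le a_j+2^{-k_0}\le2/M$. By (P2), $\E_t\rho_j\le a_j+2^{-n}$. Since
$2^n\ge2s$, we obtain $\E W\le A+1/2$.

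For a bucket $b$, let $D_b$ be the sum of $\rho_j$ over the wide $j$ with
$h_\sigma(j)=b$. For every fixed $t$, \eqref{eq:sep1} gives
\begin{equation}\label{eq:Db}
\E_\sigma\sum_bD_b^2\le\frac2MW+\gamma W^2.
\end{equation}

For narrow $i$, define
\[
C_i=\frac1{\lambda_i}\Pr_{u\in\zo^{k_i}}\bigl[\xi_i^{k_i}(u)\in I_i,\text{ and }
\xi_j^{k_i}(u)\in J_j\text{ for some wide $j$ with }h_\sigma(j)=h_\sigma(i)\bigr].
\]
By Lemma~\ref{lem:pair} and \eqref{eq:depth},
\begin{equation}\label{eq:Ci}
\E_{\sigma,t}\,C_i\le\frac32\gamma\sum_{j\text{ wide}}(a_j+2^{1-n})
\le\frac32\gamma(A+1)\le\frac32\gamma K.
\end{equation}

\emph{Step 2: Choosing the seeds.}
By Markov's inequality,
\[
\Pr[W\le A+1]\ge\frac1{2(A+1)}\ge\frac1{2K}.
\]
Each of the following events has probability at most $1/(8K)$.
\begin{itemize}
\item Two narrow coordinates share a bucket. By \eqref{eq:sep1}, the probability
is at most $(KM)^2\gamma$.
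\item $\sum_{i\text{ narrow}}C_i>1/4$. By \eqref{eq:Ci}, the probability is at
most $6K^2M\gamma$.
\item $W\le A+1$ and $\sum_bD_b^2>1/4$. By \eqref{eq:Db}, the probability is at
most $8K/M+4\gamma K^2$.
\end{itemize}
We may therefore fix $(\sigma,t)$ so that the narrow coordinates lie in distinct
buckets and
\begin{equation}\label{eq:good}
W\le A+1,\qquad\sum_{i\text{ narrow}}C_i\le\frac14,\qquad\sum_bD_b^2\le\frac14.
\end{equation}

\emph{Step 3: Reducing to a rectangle.}
Let $Z$ be the set of buckets containing a short coordinate, and give the bucket
of a short coordinate $i$ depth $k_i$. By \eqref{eq:depth},
$\lambda_i\le2^{3-k_i}$ for short $i$. Hence $\sum_{i\text{ short}}(k_i-3)\le K$,
and this is a valid plan. For every bucket $b$, let
\[
U_b=\bigl\{u\in\zo^{k(b)}:\ \xi_j^{k(b)}(u)\in I_j
\text{ for all $j$ with }h_\sigma(j)=b\bigr\},
\]
and let $\mu_b$ be its density. It suffices to show that some point of $P$ with
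these seeds and this plan has $u_b\in U_b$ for all $b$.

If $b$ contains the narrow coordinate $i$, then (P1) gives
$\mu_b\ge\lambda_i-2^{-k_i}-\lambda_iC_i$. For short $i$ this is at least
$\lambda_i/2>0$. So $U_b$ is nonempty for $b\in Z$, and in these buckets every
string is tried. For medium $i$, it is at least $\lambda_i(1-M^{-2}-C_i)$.

If $b$ contains no narrow coordinate, then
$\mu_b\ge1-D_b\ge\exp(-D_b-D_b^2)$, because $D_b\le1/2$. Multiplying these bounds
and using \eqref{eq:good},
\[
\prod_{b\notin Z}\mu_b
\ \ge\ \Bigl(1-\frac KM-\frac14\Bigr)e^{-A-5/4}\prod_{i\text{ medium}}\lambda_i
\ \ge\ \frac18\prod_{j\text{ not short}}\lambda_j
\ \ge\ 2^{-K-3}\prod_{i\text{ short}}2^{k_i-3}\ =\ 2^{-E}.
\]
The second inequality uses $\prod_{j\text{ wide}}\lambda_j\le e^{-A}$. Thus the
rectangle with sides $U_b$ for $b\notin Z$, and $\zo^{k_0}$ for $b\in Z$, has
density at least $2^{-E}$. By Lemma~\ref{lem:rect}, it contains some $y\in Y_E$.
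\end{proof}

\subsection{Setting Up the Parameters}

\begin{thm}\label{thm:sparse}
Let $d\ge2$, $1\le s\le d$, and $K\ge4$ be integers. There is a set
$P\subseteq\T^d$ that meets every periodic box of volume at least $2^{-K}$ with
at most $s$ constrained sides, with either of the following guarantees.
\begin{enumerate}
\item[(a)] $|P|\le s\,2^K\log d\cdot2^{O(\sqrt K\log K)}$, and $P$ is computable
in deterministic time $\poly(d\,2^K)$.
\item[(b)] $|P|\le s\,2^K\cdot2^{O(\sqrt L\log L)}$, where $L=K+\log d$, and each
coordinate of each point is computable in deterministic time $\poly(L)$.
\end{enumerate}
\end{thm}

\begin{proof}
There are at most $(mK+1)^\kappa$ plans. By \eqref{eq:E}, every plan has
$E+\sum_{b\in Z}k(b)\le K+3+3\kappa$. Also $2^n\le4s$ and $k_0=O(\kappa+\log m)$.
Lemma~\ref{lem:rect} now gives
\[
|P|\le|\Omega|\cdot s\,2^K\cdot2^{O((\kappa+\log m)\log m)}.
\]
With Lemma~\ref{lem:family}(a), we have $m=\poly(K)$ and $|\Omega|=O(m\log d)$,
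since $n\le\log d+2$. This proves (a).

With Lemma~\ref{lem:family}(b), we have $m=|\Omega|=\poly(L)$, which gives the
size in (b). Index a point by the concatenation of its defining data, padded to a
common length, and send malformed indices to the origin. A coordinate is then
computed from two hash values, at most one block of an element of $Y_E$, and
\eqref{eq:xi}.
\end{proof}

Taking $s=d$, and recalling that $N_\T(\eps,d)\ge d/\eps$ \cite{Ull18}, gives the
following.

\begin{coro}\label{coro:torus}
A subset of $\T^d$ with periodic dispersion at most $\eps$ and size at most
\[
\frac{d\log d}\eps\,\Lambda^{O(1)}\le N_\T(\eps,d)\cdot\Lambda^{O(1)}\log d
\]
can be constructed in deterministic time $\poly(d/\eps)$. There is also a
strongly explicit such set of size $(d/\eps)\,2^{O(\sqrt L\log L)}$, where
$L=\log(d/\eps)$. Both sets have dispersion at most $\eps$ in the cube as well.
\end{coro}

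\section{Almost Optimal Sets in the Cube}\label{sec:cube}

In the cube, fewer than $d/\eps$ points may suffice. To describe the saving,
define for $G\ge1$
\[
q_i(G)=\frac{G^{2^{i-1}}}d,\qquad V(G)=\prod_{i\ge1}\min\{1,q_i(G)\}.
\]
For $G\ge2$, let $w(G)$ be the number of indices $i$ with $q_i(G)<1$, so that
$w(G)\le\log\log d+1$. We will use the identity
\begin{equation}\label{eq:id}
\frac1{q_{\ell+1}(G)}\prod_{i=1}^\ell d\,q_i(G)=\frac dG\qquad(\ell\ge0).
\end{equation}
The function $V$ is nondecreasing, with $V(1)=0$ and $V(d)=1$. Let $\Gamma\ge1$
be the largest power of two with $V(\Gamma)\le\eps$. Then $\Gamma<d$ and
$\eps<V(2\Gamma)\le2\Gamma/d$. In particular,
\begin{equation}\label{eq:gamma}
d/\Gamma<2/\eps.
\end{equation}

\subsection{The Construction}

\begin{prop}\label{prop:upper}
A set of at most $\frac{d\log d}{\Gamma\eps}\Lambda^{O(1)}$ points that meets
every box of volume at least $\eps$ in $[0,1]^d$ can be constructed in
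deterministic time $\poly(d/\eps)$.
\end{prop}

\begin{proof}
For $\Gamma=1$ this is Corollary~\ref{coro:torus}. Assume $\Gamma\ge2$, and write
$q_i=q_i(\Gamma)$ and $w=w(\Gamma)$, so that $1\le w\le d$. If $d\ge4/\eps^2$,
then \eqref{eq:gamma} gives $\Gamma^2\ge d$ and $w=1$. Otherwise
$\log d\le2K+2$. In both cases $w=O(\log K)$.

For each $\ell\in\{0,\dots,w-1\}$, set $\eta=q_{\ell+1}/2$. Let
$c\colon[0,1)\to[\eta,1-\eta]$ send each number to the nearest point of that
interval. For all distinct $j_1,\dots,j_\ell\in[d]$ and all integers
$k_1,\dots,k_\ell\ge1$ with $2^{-k_i}<q_i$ and $K':=K-\sum_i(k_i-1)\ge0$, output
all points obtained as follows.
\begin{enumerate}
\item Take a point of the set in Theorem~\ref{thm:sparse}(a), with
$s=\min\{d,\lceil K/\eta\rceil\}$ and $\max\{K',4\}$ in place of $K$. Apply $c$
to each of its coordinates.
\item For each $i\le\ell$, overwrite coordinate $j_i$ by a multiple of $2^{-k_i}$
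in $(0,q_i)\cup(1-q_i,1)$.
\end{enumerate}
For fixed $\ell$ and $k_1,\dots,k_\ell$, the number of points is at most
\[
d^\ell\cdot\prod_{i=1}^\ell\bigl(2q_i2^{k_i}\bigr)\cdot
\frac{2^{K'}\log d}{q_{\ell+1}}\Lambda^{O(1)}
=4^\ell\,2^K\,\frac d\Gamma\,\log d\cdot\Lambda^{O(1)},
\]
by \eqref{eq:id}. There are at most $w(K+1)^w=\Lambda^{O(1)}$ such choices. This
proves the size bound. Every choice enumerated yields at least one point, so the
time bound follows too.

Now fix a box $\prod_jI_j$ of volume at least $\eps$, with
$I_j=(\alpha_j,\beta_j)$. Put $p_j=\min\{\beta_j,1-\alpha_j\}$. Then
$|I_j|\le p_j$, and $I_j$ lies in $(0,p_j)$ or in $(1-p_j,1)$. Order the
coordinates so that $p_{j_1}\le p_{j_2}\le\cdots$. If $p_{j_i}<q_i$ for all
$i\le w$, the volume is less than $V(\Gamma)\le\eps$, a contradiction. So there
is a least $\ell<w$ with $p_{j_{\ell+1}}\ge q_{\ell+1}$.

For $i\le\ell$, choose $k_i$ with $2^{-k_i}<|I_{j_i}|\le2^{1-k_i}$. Then
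$I_{j_i}$ contains one of the values tried in step~2. The other sides have total
volume at least $2^{-K'}$, and in particular $K'\ge0$.

Every other coordinate $j$ has $p_j>\eta$, that is, $\beta_j>\eta$ and
$\alpha_j<1-\eta$. Enlarge $I_j$ to $I_j'$ by moving $\alpha_j$ to $0$ if
$\alpha_j<\eta$, and moving $\beta_j$ to $1$ if $\beta_j>1-\eta$. If both
conditions hold, take $I'_j=\T$. In every case $c(I_j')\subseteq I_j$. Set
$I'_{j_i}=\T$ for $i\le\ell$.

The periodic box $\prod_jI_j'$ has volume at least $2^{-K'}$. Each of its
constrained sides has length at most $1-\eta$, so there are at most $K/\eta$ of
them. It therefore contains a point of the set in step~1, and steps~1 and~2 turn
that point into a point of $\prod_jI_j$.
\end{proof}

\subsection{A Matching Lower Bound}

For large $\eps$, we use a theorem of Tr\"odler, Volec, and Vyb\'iral.

\begin{thm}[{\cite[Theorem~1]{TVV24}}]\label{thm:TVV}
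If $d\ge2$ and $1/(4\sqrt d)\le\eps\le1/4$, then
$N(\eps,d)=\Omega\bigl(\log d/(\eps^2\log(1/\eps))\bigr)$.
\end{thm}

Their test boxes have one short side at the boundary and many long sides. For
smaller $\eps$, we use several short sides of different lengths.

\begin{lem}\label{lem:lower}
Let $2\le G<d$, $w=w(G)$, and $V=V(G)$. Suppose that $X\subseteq[0,1]^d$ has
$N\ge1$ points and dispersion at most $V/2$. Then $NT^w>d/(16GV)$, where
$T=16w^2\ln(16N)$.
\end{lem}

\begin{proof}
Suppose not, and write $q_i=q_i(G)$, so that $q_w<1\le q_{w+1}$. For $x\in X$ and
$i\le w$, let $n_i(x)$ be the number of $j$ with $x_j\le q_i$. Call $x$
\emph{crowded} if $n_i(x)\ge Tdq_i$ for some $i\le w$. A \emph{cut} is a
constraint $z_j>q_i$ on the points $z$ of the box being built, and its
\emph{cost} is $q_i$.

For each $i\le w$ and $j\in[d]$, independently make the cut $z_j>q_i$ with
probability $1/(16w^2dq_i)$. The expected total cost is at most $1/16$. A given
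crowded point survives with probability at most $e^{-T/(16w^2)}=1/(16N)$. So all
crowded points are removed, except with probability $1/16$.

Next choose $j_1,\dots,j_w\in[d]$ independently and uniformly, and impose
$z_{j_i}<q_i$ for all $i\le w$. These constraints define a box of volume at least
$V$. Since $dq_i\ge2$, the probability that some $j_i$ has already been cut is at
most $1/32$.

For an uncrowded $x$, let $\ell=\ell(x)$ be the number of $i\le w$ with
$n_i(x)\le w$. These indices are $1,\dots,\ell$, since $n_i(x)$ is nondecreasing
in $i$. The probability that $x_{j_i}<q_i$ for all $i\le w$ is at most
\[
\Bigl(\frac wd\Bigr)^\ell\prod_{i=\ell+1}^wTq_i
\le\frac{T^wV}{\prod_{i\le\ell}dq_i}=\frac{T^wVG}{d\,q_{\ell+1}},
\]
by \eqref{eq:id}. When this happens, charge $q_{\ell+1}$ to $x$. The expected
total charge is at most $NT^wVG/d\le1/16$.

By Markov's inequality, the costs and charges sum to less than $1/2$ with
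probability at least $3/4$. Fix an outcome in which this holds, all crowded points
are removed, and no $j_i$ is cut. Every charged point has $\ell(x)<w$, since
$q_{w+1}\ge1$. It thus has more than $w$ coordinates that are at most
$q_{\ell(x)+1}$, and one of them lies outside $\{j_1,\dots,j_w\}$. A cut in that
coordinate removes the point, at a cost equal to its charge.

The resulting box misses $X$. Its cuts avoid the coordinates $j_i$ and have total
cost less than $1/2$, so its volume exceeds $V/2$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:cube}
For all $d\ge2$ and $0<\eps\le1/4$, the set of Proposition~\ref{prop:upper} has
dispersion at most $\eps$ and at most $N(\eps,d)\cdot\Lambda^{O(1)}$ points.
\end{thm}

\begin{proof}
If $\eps\ge1/(4\sqrt d)$, then by \eqref{eq:gamma} the set has at most
$\eps^{-2}\log d\cdot\Lambda^{O(1)}$ points, and Theorem~\ref{thm:TVV} applies.
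Otherwise $\log d\le2K$, and it suffices to prove
\begin{equation}\label{eq:goal}
N:=N(\eps,d)\ge\frac d{\Gamma\eps}\,2^{-O(\log^2K)}.
\end{equation}
If $4\Gamma\ge d$, this follows from the pigeonhole bound $N\ge1/\eps-1$. It is
also immediate if $N>d/\eps$. Assume neither holds, and put $G=4\Gamma$. Passing
from $2\Gamma$ to $G$ doubles the first factor of $V$, so
$V:=V(G)\ge2V(2\Gamma)>2\eps$.

Take a set of $N$ points with dispersion at most $\eps$. Cut the cube into
$b=\lfloor V/(2\eps)\rfloor\ge V/(4\eps)$ equal open slabs. Some slab contains at
most $N/b$ points. Stretching it to the whole cube gives a set of dispersion at
most $b\eps\le V/2$, which is in particular nonempty. With $w=w(G)$,
Lemma~\ref{lem:lower} yields
\[
N\cdot\bigl(16w^2\ln(16N)\bigr)^w>\frac{bd}{16GV}\ge\frac d{256\,\Gamma\eps}.
\]
Since $w=O(\log K)$ and $\log N=O(K)$, this proves \eqref{eq:goal}.
\end{proof}

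\section{Concluding Remarks}

The factor $\Lambda^{O(1)}$ comes from balancing two costs. We enumerate the
depths of about $\sqrt K$ buckets and the densities of about $\sqrt K$ segments.
We also pay once for a shared seed long enough to serve a segment of density
$2^{-O(\sqrt K)}$. Using fewer segments lengthens the seed, so retuning the
parameters cannot bring the exponent below the order of $\sqrt K$. It remains
open whether the overhead can be made polylogarithmic in $1/\eps$, or constant as
asked in \cite{UV22}.

On the torus, our bound carries a further factor $\log d$, which is the cost of
choosing the bucket map independently of the offsets. Finally, our sets only
guarantee one point in each large box. Controlling the number of points in every
box, as the star discrepancy requires, appears to need a different argument,
since a single good seed would no longer suffice.

\end{document}
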